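\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\tX}{\widetilde X}
\newcommand{\tB}{\widetilde B}

\title{On secant lines and the universal $\mathrm{CH}_0$ group of cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth cubic threefold over an algebraically closed field of characteristic different from $2$. By theorems of Voisin (over $\mathbb C$) and Mboro (in odd characteristic), three conditions are equivalent: $X$ has a Chow-theoretic decomposition of the diagonal; it has a cohomological one with $\ZZ_2$-coefficients; the class $\theta^4/4!$ on its intermediate Jacobian is algebraic with $\ZZ_2$-coefficients. We give a short proof. It rests on a parity count of secant lines through the generic point of $X$, and on Tsen's theorem applied to the conic bundle structure of $X$.
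\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $\neq2$ and let $X\subset\PP^4_k$ be a smooth cubic hypersurface. Put $K=k(X)$, denote by $z\in X(K)$ the generic point, and fix $x_0\in X(k)$. The group $\CH_0(X)$ is called universally trivial if $\CH_0(X_{k'})=\ZZ$ for all field extensions $k'/k$. This happens exactly when $z=x_0$ in $\CH_0(X_K)$ (see \cite{ACP}). By localization, it amounts to a \emph{Chow-theoretic decomposition of the diagonal}
\begin{equation}\label{dec}
\Delta_X=X\times x_0+W\quad\text{in }\CH^3(X\times X),
\end{equation}
with $W$ supported on $D\times X$ for a closed subset $D\subsetneq X$. A \emph{$\ZZ_2$-cohomological decomposition} is an equality of the same shape in $H^6(X\times X,\ZZ_2)$, where $W$ may have coefficients in $\ZZ_2$.

The purpose of this note is to give a simpler proof of the following two theorems. They are due to Voisin \cite{V13,V17} over $\mathbb C$ and to Mboro \cite{Mb} in odd characteristic.

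\begin{theorem}\label{thmA}
The cubic $X$ has a Chow-theoretic decomposition of the diagonal if and only if it has a $\ZZ_2$-cohomological one.
\end{theorem}

\begin{theorem}\label{thmB}
Let $(J,\theta)$ be the intermediate Jacobian of $X$, defined as a Prym variety. Then $X$ has a decomposition of the diagonal, in either sense, if and only if $\theta^4/4!\in H^8(J,\ZZ_2)$ is the class of an element of $\CH_1(J)\otimes\ZZ_2$.
\end{theorem}

As Mboro observed, a theorem of Schoen then gives the following consequence.

\begin{theorem}\label{thmC}
Assume the Tate conjecture for divisors on smooth projective surfaces over finite fields. Then, for $p>2$, every smooth cubic threefold over $\overline{\mathbb F}_p$ has universally trivial $\CH_0$ group.
\end{theorem}

The conditions of Theorem \ref{thmB} fail for a very general complex cubic threefold \cite{EGFS}, and the analogue of Theorem \ref{thmA} fails for some other rationally connected threefolds \cite{Ot}.

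In \cite{V17} and \cite{Mb}, Theorem \ref{thmA} is obtained from the integral cohomology of the Hilbert square $X^{[2]}$, the birational description of $X^{[2]}$ as a projective bundle over $X$, and the nilpotence of algebraically trivial correspondences. Theorem \ref{thmB} needs, in addition, embedded resolution in a threefold and the parametrization of $J$ by elliptic quintics \cite{MT,IM}, which Mboro extends to odd characteristic. Shen \cite{Sh} has a variant over $\mathbb C$ based on the universal generation of $1$-cycles by lines, and the cohomological part of the criterion is generalized to other threefolds in \cite{ACV}.

None of these tools is used below. Given a surface mapping to $X$ and to $J$, we consider the curve of pairs of its points that are collinear with $z$. This one curve produces both a $1$-cycle $\gamma$ on $J$ and a relation $\deg(\theta\cdot\gamma)\,(z-x_0)=0$. A cohomological decomposition provides surfaces for which $\pm\gamma$ approximates $\theta^4/4!$. Since $\theta\cdot\theta^4/4!=5$ is odd and $2(z-x_0)=0$, we get $z=x_0$. In the other direction, we replace the parametrization of $J$ by the following weaker property, in which $t:H^1(J,\ZZ_2)\to H^3(X,\ZZ_2)$ is the isomorphism recalled in Section \ref{sec3}:

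\smallskip
\noindent $(*)$ \emph{For every morphism $c:C\to J$ from a smooth connected projective curve, there is a cycle $Z\in\CH^2(C\times X)$ such that $Z^*\circ t=c^*$ on $H^1(J,\ZZ_2)$.}
\smallskip

Section \ref{sec2} contains the count of secant lines. Section \ref{sec3} deduces the three theorems, granting $(*)$, and Section \ref{sec4} proves $(*)$.

Several ideas are borrowed. The relation between three collinear points of a cubic is classical, and it underlies the use of $X^{[2]}$ in \cite{GS,V17}. Composing a decomposition with its transpose to reach the minimal class is Voisin's idea \cite{V17}, and symmetric $1$-cycles on the square of a surface are used for this purpose in \cite{Sh}. The passage from the minimal class to a cohomological decomposition, once $(*)$ is known, is that of \cite[Theorem 4.9]{V13}. The ruled surfaces of Section \ref{sec4} appear in \cite{Il} and \cite[\S3]{IM}. What we add is the parity argument of Proposition \ref{key} and the direct proof of $(*)$.

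We write $H^i(Y)$ for \'etale cohomology with $\ZZ_2$-coefficients, omit Tate twists, and identify $H^i(Y_{\overline K})$ with $H^i(Y)$. A correspondence $\Gamma$ on $Y\times Y'$ induces $\Gamma^*:H^*(Y')\to H^*(Y)$. The symbol $\pm$ denotes a sign that depends only on conventions. The following facts on $X$ are classical (see \cite{Mur,Be}).
\begin{enumerate}
\item $\Pic(X)$ is generated by the hyperplane class $h$, and $\CH_0(X)=\ZZ x_0$. The module $H^3(X)$ is free, and its intersection form $\langle\,,\rangle_X$ is unimodular.
\item The lines contained in $X$ are parametrized by a surface.
\item Let $\tX$ be the blow-up of $X$ along a general line $l\subset X$. Projection from $l$ is a conic bundle $\pi:\tX\to\PP^2$ whose discriminant is a smooth quintic $B$. Each fibre over $B$ consists of two distinct lines, and these lines are parametrized by a connected \'etale double cover $\tB\to B$.
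\end{enumerate}

\section{Secant lines and Chow-theoretic decomposition of the diagonal}\label{sec2}

The goal of this section is the following statement.

\begin{proposition}\label{key}
Let $S$ be a smooth projective surface over $k$, not necessarily connected, and let $f:S\to X$ be a morphism that maps each component onto a surface. Let $a:S\to A$ be a morphism to an abelian variety, and let $L$ be a symmetric line bundle on $A$. There is a cycle $\gamma\in\CH_1(A)$ such that:
\begin{enumerate}
\item[(i)] $\int_\gamma u\cup v=\pm\langle f_*a^*u,f_*a^*v\rangle_X$ for all $u,v\in H^1(A)$;
\item[(ii)] if $\deg(L\cdot\gamma)$ is odd, then $X$ has a Chow-theoretic decomposition of the diagonal.
\end{enumerate}
\end{proposition}

We start with a well-known fact.

\begin{lemma}\label{two}
For every $\xi\in\CH_0(X_K)$ we have $2\xi=2\deg(\xi)\,x_0$.
\end{lemma}

\begin{proof}
The plane spanned by $l$ and $z$ meets $X_K$ in $l$ and a smooth conic through $z$. This conic is isomorphic to $\PP^1_K$, so $2z$ is rationally equivalent to its intersection with $l$, hence to $2x_0$. Therefore $2\Delta_X=2(X\times x_0)+W$ with $W$ as in \eqref{dec}. Let both sides act on $\xi$.
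\end{proof}

We now construct the curve of secants. Let $p_1,p_2:S\times S\to S$ be the projections and put $h_i=p_i^*f^*h$.

\begin{lemma}\label{secant}
There is a $1$-cycle $\Xi$ on $(S\times S)_K$, invariant under the exchange of the factors, such that:
\begin{enumerate}
\item[(a)] $\Xi=h_1^2h_2+h_1h_2^2-(f\times f)^*\Delta_X$ in $\CH_1((S\times S)_K)$;
\item[(b)] for each geometric point $(x,y)$ of its support, the points $z,f(x),f(y)$ lie on a line which either is contained in $X$ or cuts out the cycle $z+f(x)+f(y)$ on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U=X_K\setminus\{z\}$ and let $\varphi:U\to\PP^3_K$ be the projection from $z$. As $z$ is generic, it lies on only finitely many lines of $X$, and the other fibres of $\varphi$ are finite. Moreover $\varphi$ is \'etale at $x$ unless $z$ lies in the tangent hyperplane $T_xX$. In particular $\varphi$ is generically \'etale. Hence we have an equality of $3$-cycles on $U\times U$,
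\[
(\varphi\times\varphi)^*\Delta_{\PP^3}=\Delta_U+R,
\]
where $R$ is invariant under the exchange of factors and does not contain $\Delta_U$. Let $(x,y)$ be a point of the support $|R|$. If $x\neq y$, then $x,y,z$ are collinear. If $x=y$, then $\varphi$ is not \'etale at $x$, so $z\in T_xX$. In both cases the line joining $z$ to $x$ lies in $X$ or cuts out $z+x+y$.

The surface $D=f(S)$ is defined over $k$, so it avoids $z$, and $f\times f$ maps $(S\times S)_K$ to $U\times U$. We claim that $(f\times f)^{-1}|R|$ has dimension at most $1$. It is contained in the fibre over the generic point of $X$ of the union of the following two subsets of $S\times S\times(X\setminus D)$:
\begin{align*}
I_1&=\{(x,y,w):\ f(x)\neq f(y),\ w\text{ is on the line joining }f(x)\text{ and }f(y)\},\\
I_2&=\{(x,y,w):\ f(x)=f(y),\ w\in T_{f(x)}X\}.
\end{align*}
It suffices to see that both have dimension at most $4$. For $I_2$, the pair $(x,y)$ varies in the two-dimensional set $S\times_XS$, and $w$ varies in a hyperplane section. The fibre of $I_1$ over $(x,y)$ is finite unless the line lies in $X$ and not in $D$, in which case it is a curve. Such lines form a family of dimension at most $2$, and each meets $D$ in a finite set. The corresponding pairs $(x,y)$ are thus dense in no component of $S\times S$, so they form a set of dimension at most $3$. The claim follows.

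Consequently $\Xi=(f\times f)^*R$ is well defined as a cycle \cite[\S8.1]{Fu}. It is invariant and satisfies (b). Formula (a) follows from the K\"unneth decomposition of $\Delta_{\PP^3}$, since $h_1^3=h_2^3=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Write $\Xi=\Xi'+\Xi''$, where $\Xi''$ collects the components contained in the diagonal of $S$. The quotient map $\rho:S\times S\to S^{(2)}$ is an \'etale double cover away from the diagonal. There $\Xi'$ descends, and taking closures gives a $1$-cycle $\overline\Xi$ on $S^{(2)}_K$ with $\rho_*\Xi'=2\overline\Xi$. Put $a_i=a\circ p_i$. The sum $s=a_1+a_2:S\times S\to A$ factors as $\bar s\circ\rho$. Define
\begin{equation}\label{gamma}
\gamma=\bar s_*\overline\Xi+2a_{1*}\Xi''-a_{1*}\Xi\ \in\CH_1(A_K).
\end{equation}
Spreading $\gamma$ out to $X\times A$ and restricting to a closed point of $X$ gives a cycle over $k$ with the same cohomology class. So it is enough to prove (i) and (ii) for \eqref{gamma}.

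(i) On the diagonal we have $s=[2]\circ a_1$, and $[2]^*$ is multiplication by $4$ on $H^2(A)$. Thus $s_*\Xi$ is cohomologous to $2\gamma+2a_{1*}\Xi$. On the other hand, $s^*=a_1^*+a_2^*$ on $H^1(A)$, so the invariance of $\Xi$ gives
\[
\int_{s_*\Xi}u\cup v=2\int_{a_{1*}\Xi}u\cup v+2\int_\Xi a_1^*u\cup a_2^*v .
\]
Hence $\int_\gamma u\cup v=\int_\Xi a_1^*u\cup a_2^*v$. We evaluate this with Lemma \ref{secant}(a). The first two terms contribute $0$ because $H^5(S)=0$, and the third contributes $\pm\langle f_*a^*u,f_*a^*v\rangle_X$.

(ii) Write $f_*[S]=mh$. By Lemma \ref{secant}(a),
\[
p_{1*}\Xi=3m\,f^*h-f^*f_*[S]=2m\,f^*h .
\]
The last two terms of \eqref{gamma} are therefore divisible by $2$, so $n=\deg(\bar s^*L\cdot\overline\Xi)$ has the parity of $\deg(L\cdot\gamma)$. By Lemma \ref{two}, it remains to prove that $n(z-x_0)=0$.

The support of $\Xi'$ meets the diagonal in finitely many points. Choose a divisor of $L_K$ that avoids their images under $s$ and contains the image of no component of $\Xi'$. It cuts out on $\overline\Xi$ a $0$-cycle $\zeta$ of degree $n$, lying in the locus over which $\rho$ is \'etale, and $\rho^*\zeta$ represents $s^*L\cdot\Xi'$.

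Let $w=\{x,y\}$ be a closed point of $\zeta$, with residue field $K'$. The line $\Lambda$ through $z,f(x),f(y)$ is defined over $K'$, and Lemma \ref{secant}(b) gives
\[
z+\bigl(f(x)+f(y)\bigr)=\Lambda\cdot X=h^3\quad\text{in }\CH_0(X_{K'}).
\]
This also holds when $\Lambda\subset X$, because all $0$-cycles of degree $3$ on $\Lambda$ are rationally equivalent. Pushing forward to $X_K$ and summing over $\zeta$, we find $(fp_1)_*(s^*L\cdot\Xi')=n(h^3-z)$. Since $[2]^*L\simeq L^{\otimes4}$, we also have $s^*L\cdot\Xi''=4\,a_1^*L\cdot\Xi''$. Altogether,
\[
(fp_1)_*(s^*L\cdot\Xi)=n(h^3-z)+4\xi\quad\text{for some }\xi\in\CH_0(X_K).
\]
By Lemma \ref{secant}(a), the class of $\Xi$ comes from $k$, so the left-hand side is a multiple of $x_0$. So is $h^3$, and so is $4\xi$ by Lemma \ref{two}. Hence $nz$ is a multiple of $x_0$, and comparing degrees gives $n(z-x_0)=0$.
\end{proof}

\section{Cohomological decomposition of the diagonal and the minimal class}\label{sec3}

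\subsection{The Prym variety and Abel--Jacobi morphisms}
The intermediate Jacobian $(J,\theta)$ is the Prym variety of $\tB\to B$. It is a five-dimensional abelian subvariety of $\Jac(\tB)$, and $\theta$ is a principal polarization. Let
\[
r:H^1(\tB)=H^1(\Jac(\tB))\longrightarrow H^1(J)
\]
be the restriction map, which is surjective. Let $q:T\to\tB$ be the family of components of the singular fibres of $\pi$, and $j:T\to\tX$ the natural map.

Pull-back and push-forward along $\tX\to X$ are inverse isomorphisms on $H^3$. We use them to identify $H^3(\tX)$ with $H^3(X)$. Correspondences can then be moved between $X$ and $\tX$ without changing their action on $H^3$.

By Beauville \cite[Theorem 2.1 and Remark 2.7]{Be}, the cylinder map $j_*q^*:H^1(\tB)\to H^3(X)$ factors as $t\circ r$, where $t:H^1(J)\to H^3(X)$ is an isomorphism compatible with the polarizations:
\begin{equation}\label{pol}
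\langle tu,tv\rangle_X=\pm\int_J u\cup v\cup\frac{\theta^4}{4!}\qquad(u,v\in H^1(J)).
\end{equation}

Let $Y$ be a smooth connected projective $k$-variety and $\Gamma\in\CH^2(Y\times\tX)$. The divisor class $\Gamma'=(\id\times q)_*(\id\times j)^*\Gamma$ on $Y\times\tB$ defines a morphism
\begin{equation}\label{aj}
Y\longrightarrow\Pic(\tB),\qquad y\longmapsto q_*j^*\Gamma_y .
\end{equation}

\begin{lemma}\label{abel}
A translate of \eqref{aj} is a morphism $a_\Gamma:Y\to J$, and $a_\Gamma^*=\pm\Gamma^*\circ t$ on $H^1(J)$.
\end{lemma}

\begin{proof}
Translate \eqref{aj} so that its image lies in $\Jac(\tB)$ and contains $0$. As for any family of line bundles on a curve, the induced map $H^1(\tB)\to H^1(Y)$ is $\pm\Gamma'^*$. By the projection formula, $\Gamma'^*=\Gamma^*\circ j_*q^*=\Gamma^*\circ t\circ r$. The composite $Y\to\Jac(\tB)/J$ is thus zero on $H^1$, hence constant, and the morphism takes values in $J$. The formula follows because $r$ is surjective.
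\end{proof}

\subsection{Proof of the criterion}
The next statement contains Theorems \ref{thmA} and \ref{thmB}. Property $(*)$ is used only for the implication $(4)\Rightarrow(3)$.

\begin{theorem}\label{main}
The following conditions are equivalent.
\begin{enumerate}
\item $X$ has a Chow-theoretic decomposition of the diagonal.
\item $X$ has a $\ZZ_2$-cohomological decomposition of the diagonal.
\item Some $3$-cycle $W$ with $\ZZ_2$-coefficients, supported on $D\times X$ for a closed subset $D\subsetneq X$, satisfies $W^*=\id$ on $H^3(X)$.
\item $\theta^4/4!$ is the class of an element of $\CH_1(J)\otimes\ZZ_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear, as $X\times x_0$ acts as zero on $H^3(X)$.

\emph{Condition $(3)$ implies $(1)$ and $(4)$.} Write $W=\sum m_iW_i$ with $W_i$ irreducible and $m_i\in\ZZ_2$. The first projection of $W_i$ has dimension at most $2$, so it has a smooth projective resolution $S_i$ \cite{Li}. Let $f_i:S_i\to X$ be the induced map and $\Gamma_i\subset S_i\times X$ the strict transform of $W_i$. Then $W_i^*=f_{i*}\Gamma_i^*$, and $\Gamma_i^*$ maps $H^3(X)$ to $H^{2\dim S_i-3}(S_i)$. We may therefore discard the terms with $\dim S_i<2$. For the others, Lemma \ref{abel} gives morphisms $a_{\Gamma_i}:S_i\to J$ with
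\[
\sum m_i\,f_{i*}a_{\Gamma_i}^*=\pm t .
\]

Fix $N\geq1$ and integers $n_i\equiv m_i\pmod{2^N}$. On $S=\coprod S_i$, define $f:S\to X$ and $a:S\to J$ to be $f_i$ and $[n_i]\circ a_{\Gamma_i}$ on $S_i$. Then $f_*a^*\equiv\pm t\pmod{2^N}$. Apply Proposition \ref{key} with a symmetric line bundle $L$ of class $\theta$, and call $\gamma_N$ the resulting cycle. The module $H^8(J)$ is dual to $H^2(J)=\bigwedge^2H^1(J)$, so part (i) and \eqref{pol} give
\[
[\gamma_N]\equiv\pm\frac{\theta^4}{4!}\pmod{2^NH^8(J)} .
\]
As $\theta^5/4!=5$, the degree of $L\cdot\gamma_N$ is odd, and part (ii) gives (1). The image of $\CH_1(J)\otimes\ZZ_2$ is a submodule of the finitely generated $\ZZ_2$-module $H^8(J)$, hence is closed. Letting $N$ tend to infinity gives (4).

\emph{Condition $(4)$ implies $(3)$.} Write $\theta^4/4!=\sum m_i\,c_{i*}[C_i]$, with $m_i\in\ZZ_2$ and morphisms $c_i:C_i\to J$ from smooth connected projective curves. Let $Z_i\in\CH^2(C_i\times X)$ be given by $(*)$, and put $W=\sum m_i\,Z_i\circ{}^tZ_i$. This cycle is supported on $D\times D$, where $D\subsetneq X$ is the union of the images of the surfaces $|Z_i|$. For $u,v\in H^1(J)$, we get from $(*)$ and \eqref{pol}
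\[
\langle W^*tu,tv\rangle_X=\pm\sum m_i\int_{C_i}c_i^*u\cup c_i^*v=\pm\int_Ju\cup v\cup\frac{\theta^4}{4!}=\pm\langle tu,tv\rangle_X .
\]
Hence $W$ or $-W$ satisfies (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Schoen's theorem \cite{Sc} says the following, under the stated Tate conjecture. If $Y$ is smooth projective of dimension $d$ over $\overline{\mathbb F}_p$ and $\ell\neq p$, then every class in $H^{2d-2}(Y,\ZZ_\ell(d-1))$ fixed by an open subgroup of the Galois group of a finite field of definition comes from $\CH_1(Y)\otimes\ZZ_\ell$. The class $\theta^4/4!$ is fixed by such a subgroup, since $\theta^4$ is algebraic and $H^8(J)$ is torsion free. So condition (4) of Theorem \ref{main} holds.
\end{proof}

\section{Lifting curves of the intermediate Jacobian}\label{sec4}

It remains to prove $(*)$. We represent a general point of $J$ by a choice of components in the singular fibres of $\pi$ over a conic.

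\subsection{Some facts on the odd component}
By Mumford \cite{Mu71}, \cite[\S6]{Mu74}, the line bundles on $\tB$ with norm $\omega_B$ form two translates of $J$ in $\Pic^{10}(\tB)$, and $h^0$ is even on one and odd on the other. Let $J^-$ be the odd one. Every line bundle in $J^-$ has a nonzero section.

Since $B$ is a smooth plane quintic, each effective canonical divisor of $B$ is cut out by a unique conic. Call an effective divisor $E$ on $\tB$ \emph{good} if $\Nm E=Q\cap B$ for a smooth conic $Q$ transverse to $B$. The effective divisors with canonical norm form a scheme finite over the $\PP^5$ of conics, so those that are not good form a closed subset of dimension at most $4$. As $\dim J^-=5$, there is a dense open subset $V\subset J^-$ such that every effective divisor whose class is a geometric point of $V$ is good.

\subsection{Ruled surfaces over conics}

\begin{theorem}\label{lift}
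Property $(*)$ holds.
\end{theorem}

\begin{proof}
Let $c:C\to J$ be given and put $\kappa=k(C)$. Choose a translate $c':C\to J^-$ of $c$ whose image meets $V$. Since $\tB$ has a rational point, the image of the generic point of $C$ is the class of a line bundle on $\tB_\kappa$. This bundle has a nonzero section, because it has one over $\overline\kappa$. The divisor $E$ of the section is good, and the associated conic $Q$ is defined over $\kappa$. Tsen's theorem gives $\Br(\kappa)=0$. Hence $Q\simeq\PP^1_\kappa$ and $\Br(Q)=\Br(\kappa)=0$.

Let $S_Q=\pi^{-1}(Q)$, with inclusion $i:S_Q\hookrightarrow\tX_\kappa$. By transversality, $S_Q$ is a smooth surface. Let $\iota$ be the involution of $\tB$ and write $T_b=j(q^{-1}(b))$. The singular geometric fibres of $S_Q\to Q$ are the pairs of $(-1)$-curves $T_b\cup T_{\iota b}$, where $b$ runs over the ten geometric points of $E$. The curves $T_{\iota b}$ are disjoint and their union is defined over $\kappa$. Contracting them gives a smooth conic bundle over $Q$. As $\Br(Q)=0$, it is the projectivization of a vector bundle. The pull-back $M\in\CH^1(S_Q)$ of its tautological class satisfies
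\[
M\cdot T_b=1,\qquad M\cdot T_{\iota b}=0\qquad(b\in E).
\]
Again by transversality, $j^{-1}(S_Q)$ is the reduced divisor $q^{-1}(E+\iota E)$ of $T_\kappa$. Therefore
\[
q_*j^*(i_*M)=\sum_{b\in E+\iota E}(M\cdot T_b)\,b=E\quad\text{in }\Pic(\tB_\kappa).
\]

Extend $i_*M$ to a cycle $Z\in\CH^2(C\times\tX)$. The morphism \eqref{aj} attached to $Z$ agrees with $c'$ at the generic point of $C$, hence everywhere. Translations act trivially on $H^1(J)$, so Lemma \ref{abel} gives $Z^*\circ t=\pm c^*$. The push-forward of $\pm Z$ to $C\times X$ is the required cycle.
\end{proof}

\end{document}
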